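# Exact capacity of slotted Aloha with finitely many independent users

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been conjectured that buffered slotted Aloha can be stabilized exactly when the arrival rates lie in the Massey–Mathys region. The published cases are two users, homogeneous systems, one correlated arrival law, and the limit of infinitely many users. We prove the conjecture, boundary included, for any finite number of independent users whose packets arrive in geometric messages of sufficiently large mean length. The required length depends on the smallest rate and on the ratios between mean lengths, but not on the distance to the boundary. For arbitrary i.i.d. arrivals with an exponential moment, including Bernoulli and Poisson arrivals, we prove that the conjectured optimal transmission probabilities are locally optimal. The global conjecture for short messages is not settled here.

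## I. Introduction

In slotted Aloha, each user with a packet to send transmits with a fixed probability, and a slot is useful only if exactly one user transmits. A simple way to guarantee stability is to choose probabilities that would suffice even if all buffers were permanently backlogged. This achieves a region $\mathcal M$, which is also the capacity region of the collision channel without feedback [8]. Real buffers do empty, however, and an empty user interferes with nobody. The question, which goes back to [12] and [10], is whether this can be exploited to stabilize rates outside $\mathcal M$.

We show that it cannot when traffic is bursty enough. We also show that, whatever the i.i.d. traffic, no small change of the conjectured optimal probabilities can do so.

### A. Model

There are $N\ge2$ users, and user $i$ holds $Q_i(t)$ messages at the start of slot $t$. If $Q_i(t)>0$, it transmits with probability $p_i\in(0,1)$. If it is the only transmitter, its first message leaves with probability $\gamma_i\in(0,1]$. A vector $A(t)\in\mathbb N^N$ of new messages then arrives. The $A(t)$ are i.i.d., with $EA_i=\gamma_i\lambda_i>0$. Writing $D(t)$ for the vector of departures,
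$$Q(t+1)=Q(t)-D(t)+A(t).$$

The classical model is $\gamma_i=1$. The case $\gamma_i=1/b_i$ is *also the classical collision channel*. Packets arrive in messages of independent geometric lengths with mean $b_i$, the packet rate is $\lambda_i$, and $Q_i$ counts messages instead of packets. Alternatively, $\gamma_i$ is the decoding probability on a channel with erasures.

Put $\gamma=\min_i\gamma_i$ and $|A|=\sum_iA_i$, and let $e_i$ be the $i$-th unit vector. For a constant $K$, we use the following assumptions.

**A1.** $\max_i\gamma_i\le K\gamma$ and $E[e^{|A|/K}-1]\le K\gamma$.

**A2.** $P(A=e_i)\ge\gamma/K$ for all $i$.

The coordinates of $A$ may be independent or not. Independent Bernoulli or Poisson message arrivals satisfy A1 and A2 with a constant that does not depend on $\gamma$, provided the $\gamma_i$ are comparable, the $\lambda_i$ are bounded below, and $\sum_i\lambda_i\le1$.

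The system is *stable* if $Q$ has a stationary distribution $\pi$. In that case $\sum_i\lambda_i<1$, the empty state is accessible, and $\pi$ is unique. Running two copies with the same coins preserves the coordinatewise order. Hence thinning the arrivals preserves stability.

### B. Related work

The conjecture holds for two users and for homogeneous systems [12], [10]. For more users, Szpankowski [11] characterized stability through stationary probabilities that are not known explicitly. Bounds appear in [10], [7], and a proof conditional on another conjecture appears in [6]. Xie, Walsh and Weber [14] survey the problem.

Anantharam [1] proved the conjecture for all $N$ under one arrival law: a geometric total number of packets per slot, split at random among the users. This dependence between users allows him to apply Harris' correlation inequality [4]. For independent users, Bordenave, McDonald and Proutiere [3] proved that a mean field approximation of the stability region becomes exact as $N\to\infty$. Their theorem leaves a margin around the boundary for every finite $N$.

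From [1] we take the reduction to a correlation inequality and the use of Harris' argument. The test function in the appendix adapts those used for reflected processes in a wedge [13], [2]. Inequality (14) is a one-sided form of the skew-symmetry condition of [5].

### C. Contributions

- For bursty traffic, we determine the capacity exactly, for finite $N$ and in every direction of the open orthant (Theorem 1).
- For all i.i.d. traffic with an exponential moment, we prove local optimality of the conjectured operating points (Theorem 2).

With independent arrivals, Harris' inequality does not apply: a slot may contain a departure from one queue and an arrival to another. Burstiness makes this defect small, but that alone gives only an asymptotic statement. The correlations that decide the question vanish as the queues approach saturation, and there the small defect could dominate them. Most of our work concerns this regime.

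Section II states the results and Section III collects the tools. Section IV treats probabilities near the conjectured optimum, and Section V treats all others.

## II. Capacity region

### A. The region $\mathcal M$

Let
$$\mathcal M=\Big\{\lambda\in(0,\infty)^N:\ \exists q\in(0,1)^N,\ \forall i,\ \lambda_i<q_i\prod_{j\ne i}(1-q_j)\Big\}.$$
If $\lambda\in\mathcal M$, then $p=q$ gives a stable system, because each queue is dominated by a stable single-server queue.

We recall a standard description of $\mathcal M$ (see [8], [14]). Put $H_\lambda(w)=w^{-1}\prod_i(1+\lambda_iw)$. The substitution $q_i=\lambda_iw/(1+\lambda_iw)$ shows that $\lambda\in\mathcal M$ if and only if $\min_{w>0} H_\lambda<1$. The function $\log H_\lambda$ is strictly convex in $\log w$, and $\min H_{t\lambda}=t\min H_\lambda$. Hence each ray meets the boundary of $\mathcal M$ at exactly one point, of the form
$$\lambda^\theta_i=\theta_i\prod_{j\ne i}(1-\theta_j),\qquad \sum_i\theta_i=1 .$$
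For $\lambda=\lambda^\theta$, the minimum of $H_\lambda$ equals $1$ and is attained only at $w=1/\prod_i(1-\theta_i)$.

If $\lambda\notin\mathcal M$ and $\sum_i\lambda_i\le1$, then $1\le\min H_\lambda\le H_\lambda(1/\sum_i\lambda_i)\le e$. So the boundary point on the ray of $\lambda$ is $t\lambda$ with $1/e\le t\le1$.

### B. Main results

**Theorem 1.** *For every $K$ there is $\gamma_0>0$ with the following property. Assume A1, A2, $\gamma\le\gamma_0$ and $\min_i\lambda_i\ge1/K$. Then some $p$ makes the system stable if and only if $\lambda\in\mathcal M$.*

**Theorem 2.** *For every $K$ there is $\eta>0$ with the following property. Assume A1, with any $\gamma\in(0,1]$. Let $\theta$ be a probability vector with $\min_i\theta_i\ge1/K$. If $\max_i|p_i-\theta_i|\le\eta$ and $\lambda\ge\lambda^\theta$, then the system is unstable.*

**Remark 1 (Independent users).** Let each user independently receive a message in each slot with probability $\lambda_i/b$, the lengths being geometric with mean $b$. Fix $N$ and a direction with positive coordinates. By Theorem 1, for all large enough finite $b$, the stabilizable rates in that direction are exactly those in $\mathcal M$.

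**Remark 2 (Local optimality).** The choice $p=\theta$ stabilizes $t\lambda^\theta$ for every $t<1$. So Theorem 2 says that the stability threshold in this direction has a local maximum at $p=\theta$. This includes the classical model $\gamma_i=1$.

Both proofs are by contradiction. Call a sequence of stable systems *critical* if $N$ is fixed, A1 holds with a fixed constant, $\lambda=\lambda^\theta$, $\theta\to\theta^*$ with all $\theta_i^*>0$, and $p\to p^*$. We prove two statements.

**Proposition 1.** *No critical sequence has $p^*=\theta^*$.*

**Proposition 2.** *If a critical sequence satisfies A2 with a fixed constant and $\gamma\to0$, then $p^*=\theta^*$.*

These imply the theorems. Suppose there are counterexamples with $\eta\to0$ or $\gamma\to0$. Thin the arrivals to reach $\lambda^\theta$. This preserves stability and A1. In Theorem 1, it changes the constant in A2 and the lower bound on the rates by a factor at most $e$, and $\theta_i\ge\lambda_i^\theta$. Since $N\le K$, some subsequence is critical, and the propositions exclude it.

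## III. The stationary regime

From now on we work along a critical sequence and pass to subsequences freely. The positive constants $c,C$ do not depend on the position in the sequence. The symbols $E$ and $P$ refer to the stationary regime.

*Notation.* Let $X_i=1\{Q_i>0\}$, $Z_i=1-X_i$, $\varepsilon_i=EZ_i>0$ and $r_i=p_i/(1-p_i)$. Put
$$F=\prod_j(1-p_jX_j),\qquad F_{-i}=\prod_{j\ne i}(1-p_jX_j),\qquad \mu_i(X)=p_iX_iF_{-i}.$$
Flow conservation gives $E\mu_i=\lambda_i$.

### A. A correlation inequality

Let $\iota=EF$ be the probability of an idle slot. Let $\nu=F\pi/\iota$ be the law of $Q$ in an idle slot. Put
$$M_i=1+r_iX_i=(1+r_i)(1-p_iZ_i).$$
Then $\nu(M_i)=1+\lambda_i/\iota$ and $\nu(\prod_iM_i)=1/\iota$. Since $\lambda=\lambda^\theta$,
$$\frac{\nu(\prod_iM_i)}{\prod_i\nu(M_i)}=\frac1{H_\lambda(1/\iota)}\le1. \tag{1}$$

### B. Test functions

Rescale the queues by $z_i=\gamma Q_i/(\gamma_i\lambda_i)$. For a function $f$ of the state, let $\Delta f$ be its increment over one slot, and put $\mathcal Gf=\gamma^{-1}E[\Delta f\mid Q]$. Then
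$$\mathcal Gz_i=d_i(X):=1-\mu_i(X)/\lambda_i,\qquad Ed_i=0 .$$
Write $\bar d=d(1,\dots,1)$ and $\Gamma(X)=\gamma^{-1}E[\Delta z\,\Delta z^{T}\mid Q]$.

Downward jumps of $z$ are bounded. By A1, $\gamma^{-1}E[e^{c|\Delta z|}-1\mid Q]\le C$. Thus, for $|v|\le c$,
$$\mathcal Ge^{v\cdot z}=e^{v\cdot z}\big(v\cdot d(X)+\tfrac12v^T\Gamma(X)v+O(|v|^3)\big). \tag{2}$$
We use two standard facts. First, $E\mathcal Gf=0$ for bounded $f$. Second, if $V\ge0$ and $\mathcal GV\le-aV+g$ with $a>0$ and $g\ge 0$ bounded, then $aEV\le Eg$ [9, Theorem 14.3.7].

For $j\ge2$, define
$$w_j=z_j+\beta_jz_1,\qquad \beta_j=\lambda_1r_j/\lambda_j .$$
On the event $\{X_2=\dots=X_N=1\}$, the terms in $X_1$ cancel in $d_j+\beta_jd_1$. So $\mathcal Gw_j$ is constant on that event. Since its mean is zero, if $\beta_j$ is bounded and $\max_{l\ge2}\varepsilon_l\to0$, then
$$\mathcal Gw_j=O\big(\max_{l\ge2}\varepsilon_l\big)\quad\text{on }\{X_2=\dots=X_N=1\}. \tag{3}$$

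## IV. Probabilities close to the optimum

We prove Proposition 1. Suppose $p^*=\theta^*$. Then $F\ge c$ and $\bar d\to0$. Label the users so that $\varepsilon_1\ge\varepsilon_2\ge\cdots$, and write $s=\varepsilon_1$. Let $\mathcal C$ be the event that at least two buffers are empty.

The idea is that (1) makes $\mathcal C$ at most as likely, up to a constant, as under independence. The dynamics make it far more likely than that.

### A. Empty buffers are rare

We have
$$\prod_i(1-p_iZ_i)\ge1-\sum_ip_iZ_i+c\,1_{\mathcal C},$$
$$\prod_i\big(1-p_i\nu(Z_i)\big)\le1-\sum_ip_i\nu(Z_i)+\sum_{i<j}\nu(Z_i)\nu(Z_j).$$
Since $c\pi\le\nu\le C\pi$, inequality (1) gives
$$P(\mathcal C)\le Cs\,\varepsilon_2. \tag{4}$$

Start from a state with $z_i+z_j\le R$, where $i\neq j$. After a fixed number of slots, of order $(R+1)/\gamma$, both buffers are empty with probability at least $c_R$. It suffices that there be no arrivals and that enough services occur. By stationarity,
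$$P(z_i+z_j\le R)\le C_RP(\mathcal C). \tag{5}$$

Next apply (2) to $e^{-uz_j}$, and use $d_j\ge\bar d_j+\frac12Z_j-C\sum_{l\ne j}Z_l$. For $0<u\le c$, this gives
$$\varepsilon_j\le C(u+|\bar d_j|)\,Ee^{-uz_j}+C\sum_{l\ne j}E[Z_le^{-uz_j}]. \tag{6}$$

**Lemma 1.** *We have $s\to0$, $\bar d=O(s)$ and $\sum_i\theta_i\bar d_i=o(s)$.*

*Proof.* Suppose for a moment that $p=\theta$, and let $S$ be the set of empty buffers. Then
$$\sum_i(1-\theta_i)\mu_i(X)=\prod_i(1-\theta_i)\cdot\frac{1-\sum_{j\in S}\theta_j}{\prod_{j\in S}(1-\theta_j)}.$$
The last fraction equals $1$ if $|S|\le1$, and is at most $1-c$ otherwise. For our $p$, the identity holds up to $o(1)$, and the left side has mean $\prod_i(1-\theta_i)$. Hence $P(\mathcal C)\to0$.

By (5), the last sum in (6) tends to zero for fixed $u$. Letting $u\downarrow0$ gives $s\to0$.

If only buffer $j$ is empty, then $d_j=1$ and $d_i=\bar d_i-(1-\bar d_i)r_j$ for $i\ne j$. Put $m_i=\varepsilon_i/(1-\theta_i)$. From $Ed_i=0$ and (4),
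$$\bar d_i=\sum_j\theta_jm_j-m_i+o(s).$$
This proves the remaining claims. ∎

### B. The faces are far apart

The following estimate is proved in the appendix. Its point is that $\alpha$ is strictly positive.

**Lemma 2.** *There is $\alpha\in(0,1)$ such that, for all $i\ne j$ and every fixed $L$,*
$$P(Q_i=0,\ z_j\le L/s)\le C_L\,s^{\alpha-1}P(\mathcal C).$$

By (4), the right side is $o(\varepsilon_2)$. We now remove the cutoff.

**Lemma 3.** *For all $i\ne j$ and every fixed $u>0$, we have $E[Z_ie^{-usz_j}]=o(\varepsilon_2)$.*

*Proof.* The expectation is at most $o(\varepsilon_2)+e^{-uL}\varepsilon_i$ for every $L$. This proves the claim whenever $\varepsilon_i=O(\varepsilon_2)$, and in particular for $i\ge2$. It remains to treat $i=1$ when $\varepsilon_2=o(s)$.

Let $V=e^{-usw_j}$. By the case already proved,
$$\sum_{l\ge2}E[Z_lV]\le\sum_{l\ge2}E[Z_le^{-u\beta_jsz_1}]=o(\varepsilon_2). \tag{7}$$
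On $\{X_2=\dots=X_N=1\}$, the drift of $w_j$ is $o(s)$ by (3). Its second moment rate is at least $c$, because a departure from $j$ with no arrival has probability at least $c\gamma$. So (2) gives $\mathcal GV\ge cs^2V$ on this event. Elsewhere $\mathcal GV\ge-CsV$. Together with (7), this yields $sEV=o(\varepsilon_2)$.

Now let $V'=Ve^{-usz_1}$. The drift of $w_j+z_1$ is $O(s)$ when no buffer is empty, and at least $1/2$ when only buffer $1$ is empty. Hence
$$\mathcal GV'\le-csZ_1V'+Cs^2V+Cs\sum_{l\ge2}Z_lV .$$
Taking expectations gives $E[Z_1e^{-usz_j}]=E[Z_1V']=o(\varepsilon_2)$. ∎

### C. Proof of Proposition 1

Use (6) with $us$ in place of $u$. By Lemma 3, for fixed $u\le1$,
$$\varepsilon_j\le C(us+|\bar d_j|)\,Ee^{-usz_j}+o(\varepsilon_2), \tag{8}$$
where $C$ does not depend on $u$.

If $\bar d=o(s)$, take $j=1$. Then $s\le Cus+o(s)$, which is false for small $u$.

Otherwise, by Lemma 1, some user $i$ has $\bar d_i\le-cs$ along a subsequence. Choose $j\in\{1,2\}$ different from $i$, and put
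$$W=\exp\big(s(u_0z_i-uz_j)\big).$$
Here $u_0$ is a small constant, and $u$ is a much smaller one. By (2):

- If no buffer is empty, then $\mathcal GW\le-cs^2W$.
- If $Q_i>0$ and another buffer is empty, then $d_i\le-c$, so the same bound holds.
- If $Q_i=0$, then $\mathcal GW\le Cs\,e^{-usz_j}$.

Therefore, by Lemma 3,
$$s\,Ee^{-usz_j}\le s\,EW\le CE[Z_ie^{-usz_j}]=o(\varepsilon_2).$$
Since $\bar d_j=O(s)$, inequality (8) now gives $\varepsilon_2\le\varepsilon_j=o(\varepsilon_2)$, a contradiction. ∎

## V. Arbitrary transmission probabilities

We prove Proposition 2. Assume A2 and $\gamma\to0$. The chain is then irreducible.

Some user satisfies $\bar d_i\le0$. Otherwise, from a large initial state, all queues would stay nonempty forever with positive probability. Relabel the users so that this is user $1$:
$$\lambda_1\le p_1\prod_{j\ge2}(1-p_j). \tag{9}$$
It follows that $p_j\le1-c$ for $j\ge2$. Also $p_i\ge\lambda_i\ge c$ for all $i$, and $\iota\ge\lambda_2/r_2\ge c$. We allow $p_1\to1$.

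### A. An approximate Harris inequality

Consider two continuous-time chains. The first has generator $\mathcal G$ and stationary law $\pi$. The second has generator $\mathcal G/F$ and stationary law $\nu$.

Both are monotone. For the second, note that for each set $J$ of nonempty buffers, a slot with transmitter set $J$ is played at rate $\gamma^{-1}\prod_{i\in J}r_i$. Couple two ordered copies through these clocks. A slot played only in the upper copy can remove a message only from a buffer that is empty in the lower copy.

Let $m$ be $\pi$ or $\nu$, and let $S_t$ be the corresponding semigroup. Put $k_\pi=1$ and $k_\nu=1/\iota$. Differentiating $m(S_tf\,S_tg)$ gives, for bounded $f$ and $g$,
$$\operatorname{Cov}_m(f,g)=\operatorname{Cov}_m(S_Tf,S_Tg)+\frac{k_m}{\gamma}\int_0^TE[\Delta S_tf\;\Delta S_tg]\,dt. \tag{10}$$
The first term on the right tends to zero as $T\to\infty$.

Call a slot *mixed* if $D\ne0$ and $A\ne0$. Split the integral term in (10) as $I_T^++I_T^{\rm mix}$, according to whether the slot is unmixed or mixed.

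**Lemma 4.** *Suppose $f$ and $g$ are both increasing or both decreasing. Then $I_T^+$ is nonnegative and nondecreasing in $T$, and*
$$|I_T^{\rm mix}|\le C\gamma\sqrt{\operatorname{Var}_mf\,\operatorname{Var}_mg}.$$

*Proof.* In an unmixed slot the old and new states are comparable, so the integrand is nonnegative. For the second claim, by Cauchy–Schwarz and (10) with $f=g$, it suffices to show that
$$E[(\Delta f)^2;\ \text{mixed}]\le C\gamma\,E(\Delta f)^2$$
for every bounded $f$. Write
$$\Delta f=[f(Q-D)-f(Q)]+[f(Q-D+A)-f(Q-D)].$$
For the first bracket, use that $A$ is independent of $(Q,D)$ and that $P(A\ne0)\le C\gamma P(A=0)$.

For the second, the stationary flows into and out of a state $q$ are equal, so
$$P(Q-D=q,\ D\ne0)\,P(A=0)\le C\gamma\,\pi(q)\le C'\gamma\,P(Q=q,\ D=0).$$
So this bracket contributes at most $C\gamma E[(\Delta f)^2;D=0]$. ∎

### B. Identification of the limit

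The ratio in (1) factors as
$$\frac{EF}{E[1-p_1X_1]\,EF_{-1}}\cdot\frac{\nu(\prod_{j\ge2}M_j)}{\prod_{j\ge2}\nu(M_j)}\le1 .$$
All the functions involved are bounded. By Lemma 4 with $T\to\infty$, each factor is at least $1-C\gamma$. Therefore $H_\lambda(1/\iota)\to1$, which forces $\iota\to\prod_i(1-\theta_i^*)$. Since $\nu(X_i)=\lambda_i/(r_i\iota)\le 1$, we get $p^*\ge\theta^*$. Moreover,
$$\nu(Z_i)\to0\quad\text{if and only if}\quad p_i^*=\theta_i^* .$$

Put
$$\sigma=\max_{j\ge2}\varepsilon_j,\qquad G=F_{-1}-\prod_{j\ge2}(1-p_j),\qquad \Xi=\operatorname{Cov}_\pi(Z_1,G).$$
The second factor above is also at least $1-C\sigma^2$, by the Bonferroni bounds of Section IV-A. The first factor is $1+p_1\Xi/(E[1-p_1X_1]EF_{-1})$. Hence
$$\Xi\le C\min(\gamma,\sigma^2). \tag{11}$$

Suppose now that $p^*\ne\theta^*$. Then (9) forces $p_1^*>\theta_1^*$, and so $\varepsilon_1\ge\iota\,\nu(Z_1)\ge c$. We will contradict (11).

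### C. A strictly positive correlation

From here on, $S_t$ is the semigroup of $\mathcal G$. We apply (10) to the decreasing functions $Z_1$ and $G$.

Fix $j\ge2$ and a state $q$ with $q_1=0$ and $q_j=1$. Couple two copies started at $q$ and at $q+e_1$. Their states change at a total rate at most $C$. For $t\le1$:

- With probability at least $c$, nothing changes before time $t$. Hence $S_tZ_1(q)-S_tZ_1(q+e_1)\ge c$.
- With probability at least $ct$, the only change is a departure from $j$ in the lower copy, which user $1$ blocks in the upper copy. Hence $S_tG(q)-S_tG(q+e_1)\ge ct$.

By A2, the unmixed transition $q\to q+e_1$ has probability at least $c\gamma$. Balancing the flows into and out of the set $\{Q_1=0,\,Q_j=1\}$ and using A2 again shows that this set has probability at least $cE[Z_1Z_j]$. Thus, for $T\ge1$ and some $c_1\in(0,\frac12]$,
$$\Xi\ge c_1\sum_{j\ge2}E[Z_1Z_j]+\operatorname{Cov}_\pi(S_TZ_1,S_TG)+I_T^{\rm mix}. \tag{12}$$

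*Case 1: $\sigma\ge c$.* By Lemma 4, $E[Z_1Z_j]\ge\varepsilon_1\varepsilon_j-C\gamma$. Letting $T\to\infty$ in (12) gives $\Xi\ge c$. This contradicts (11).

*Case 2: $\sigma\to0$.* Here the errors in (12) must be small compared with $\sigma$, which may be much smaller than $\gamma$. We keep $T$ finite.

We have $p_j^*=\theta_j^*$ for $j\ge2$. So $d_1\le\bar d_1\le-c$ whenever $Q_1>0$.

Consider queue $1$ when all other users are permanently backlogged. This queue dominates $Q_1$, and its stationary probability of being empty is $\bar\varepsilon=1-\lambda_1/\mu_1(1,\dots,1)$. Flow conservation in the original system gives $\varepsilon_1=\bar\varepsilon+O(\sigma)$.

For a small constant $u_0$, formula (2) shows that the dominating queue fails to empty by time $T$ with probability at most $e^{u_0z_1-c_0T}$, for some $c_0>0$. Once it has emptied, it stays below a stationary copy of itself. Therefore
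$$S_TZ_1\ge\varepsilon_1-C\sigma-e^{u_0z_1-c_0T}.$$

Next, $0\le G\le\sum_{j\ge2}e^{-uz_j}$ and $\mathcal Ge^{-uz_j}\le Cu\,e^{-uz_j}$. For a sufficiently small constant $u$, it follows that
$$0\le S_tG\le e^{c_0t/2}\sum_{j\ge2}e^{-uz_j}.$$

We claim that, after decreasing $u$ if necessary,
$$Ee^{u_0z_1-uz_j}\le C\sigma\qquad(j\ge2). \tag{13}$$
By (3), $E|\mathcal Gw_j|\le C\sigma$. By A2, the second moment rate of $w_j$ is at least $c$. Applying (2) to $e^{-uw_j}$ therefore gives $Ee^{-uw_j}\le C\sigma$. Moreover, $W=e^{u_0z_1-uz_j}$ satisfies
$$\mathcal GW\le-cW+CZ_1e^{-uz_j}\le-cW+Ce^{-uw_j}.$$
This proves (13).

Combining these bounds with $ES_TG=EG\le C\sigma$, we obtain
$$\operatorname{Cov}_\pi(S_TZ_1,S_TG)=E[(S_TZ_1-\varepsilon_1)S_TG]\ge-C\sigma^2-C\sigma e^{-c_0T/2}.$$
Given $Q$, a slot is mixed with probability at most $C\gamma^2$. Also $|\Delta S_tZ_1|\le1$, and downward jumps are bounded. So the bound on $S_tG$ and (13) give $|I_T^{\rm mix}|\le C_T\gamma\sigma$.

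Finally,
$$\sum_{j\ge2}E[Z_1Z_j]\ge E[Z_1G]=\Xi+\varepsilon_1EG\ge\Xi+c\sigma .$$
Substituting all of this into (12) gives
$$(1-c_1)\,\Xi\ge\sigma\big(c-Ce^{-c_0T/2}-C\sigma-C_T\gamma\big).$$
Fix a large $T$. Then $\Xi\ge c\sigma$ far along the sequence, which contradicts (11).

This proves Proposition 2, and with it Theorem 1. ∎

## VI. Conclusion

For sufficiently bursty independent traffic, the capacity of slotted Aloha in any direction with positive rates is exactly the Massey–Mathys value. For general i.i.d. traffic with an exponential moment, that value is at least a local optimum.

Two limitations remain. The thresholds $\gamma_0$ and $\eta$ come from compactness arguments, so they are not explicit, and they depend on the smallest rate. More importantly, we have not proved the global conjecture for short messages. Burstiness is used only in Section V. Proving Proposition 2 for $\gamma=1$ would therefore settle the conjecture for the classical model.

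## Appendix: Proof of Lemma 2

Fix $i\ne j$, and put $(x,y)=(z_i,z_j)$ and $\rho=x+y$. Along a subsequence, the corresponding $2\times2$ block of $\Gamma(1,\dots,1)$ converges to a matrix $\Gamma$. It is positive definite, because a lone departure from either queue has probability at least $c\gamma$. In Steps 1 and 2, all parameters denote their limits.

*Step 1: a strict inequality.* Since $A$ has nonnegative integer entries,
$$\operatorname{Var}A_i\ge\gamma_i\lambda_i(1-\gamma_i\lambda_i),\qquad \operatorname{Cov}(A_i,A_j)\ge-\gamma_i\gamma_j\lambda_i\lambda_j .$$
When all buffers are nonempty, the departures satisfy the same relations with equality, up to vanishing errors. Writing $g_i=\lim\gamma/\gamma_i$, we get
$$\Gamma_{xx}\ge2g_i(1-\lambda_i)/\lambda_i,\qquad \Gamma_{yy}\ge2g_j(1-\lambda_j)/\lambda_j,\qquad \Gamma_{xy}\ge-2\gamma .$$
Now $r_i/\lambda_i=r_j/\lambda_j=1/\prod_l(1-\theta_l)\ge e$. Since $\lambda_i+\lambda_j\le1$, the number $\Sigma=g_i(1-\lambda_i)+g_j(1-\lambda_j)$ is at least $\max(\gamma,1/K)$. Therefore
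$$2\Gamma_{xy}+r_i\Gamma_{xx}+r_j\Gamma_{yy}\ge(2e-4)\Sigma>0. \tag{14}$$

*Step 2: a homogeneous test function.* Let $\omega=a+\mathrm ib$, with $b>0$, solve $\Gamma_{xx}+2\Gamma_{xy}\omega+\Gamma_{yy}\omega^2=0$. Put $\zeta=x+\omega y$. The operator $\mathcal D=\frac12\operatorname{tr}(\Gamma\nabla^2)$ is a positive multiple of the Laplacian in $\zeta$.

We have $a=-\Gamma_{xy}/\Gamma_{yy}$ and $|\omega|^2=\Gamma_{xx}/\Gamma_{yy}$. So (14) says that $a-r_j<r_i|\omega|^2-a$. Together with $|1+\omega|^2>0$, this allows us to choose a real $\tau$ with
$$\max(a-r_j,\,-|\omega|^2-a)<\tau b<\min(r_i|\omega|^2-a,\ 1+a). \tag{15}$$

When exactly one buffer is empty, the limiting drift $v$ of $(x,y)$ is:

- $(1,-r_i)$ if it is buffer $i$, in which case $x=0$;
- $(-r_j,1)$ if it is buffer $j$, in which case $y=0$;
- $-r_l(1,1)$ if it is a third buffer $l$.

The derivative of $\operatorname{Re}[(1+\mathrm i\tau)\log\zeta]$ in the direction $v$ is $\operatorname{Re}[(1+\mathrm i\tau)(v_x+\omega v_y)/\zeta]$. For the three directions $(1,-r_i)$, $(-r_j,1)$ and $-(1,1)$, it equals respectively
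$$\frac{a+\tau b-r_i|\omega|^2}{|\omega|^2y},\qquad \frac{a-r_j-\tau b}{x},\qquad -\frac{(1+a-\tau b)x+(|\omega|^2+a+\tau b)y}{|\zeta|^2}.$$
By (15), each of these is at most $-c/\rho$.

For a small $\alpha>0$, define
$$\phi_0=\operatorname{Re}[(1+\mathrm i\tau)\zeta^\alpha]-\alpha|\zeta|^\alpha .$$
Its gradient, divided by $\alpha|\zeta|^\alpha$, differs from the gradient just considered by $O(\alpha/\rho)$. Fixing $\alpha$ small enough, we obtain on the punctured quadrant
$$c\rho^\alpha\le\phi_0\le C\rho^\alpha,\qquad \mathcal D\phi_0\le-c\rho^{\alpha-2},\qquad |\nabla\phi_0|\ge c\rho^{\alpha-1}.$$
Moreover, $v\cdot\nabla\phi_0\le-c\rho^{\alpha-1}$ in each of the three cases above.

*Step 3: absorbing the interior drift.* Choose $h$ of order $(L/s)^\alpha$, and a constant $L'$, such that
$$\{\rho\le L/s\}\subset\{\phi_0\le h\}\subset\{\rho\le L'/s\}.$$
For a constant $B=B(L)$, put
$$\Psi(t)=\frac{1-e^{-Bs^\alpha t}}{Bs^\alpha},\qquad\phi=\Psi(\phi_0).$$
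On $\{\phi_0\le h\}$ we have $c_L\le\Psi'(\phi_0)\le1$. The derivatives of $\phi$ of order $k\le3$ are $O_L(\rho^{\alpha-k})$ on the whole punctured quadrant.

Suppose no buffer is empty, $\phi_0\le h$, and $\rho$ is large. Taylor's formula and $\bar d=O(s)$ give
$$\mathcal G\phi\le\Psi'(\phi_0)\big[Cs\rho^{\alpha-1}-c\rho^{\alpha-2}-cBs^\alpha\rho^{2\alpha-2}\big]+o(1)\rho^{\alpha-2}+C_L\rho^{\alpha-3}.$$
Since $s\rho\le L'$, the third term in the bracket absorbs the first when $B$ is large. So there is a constant $\rho_0=\rho_0(L)$ such that, far along the sequence, the following hold on $\{\rho\ge\rho_0,\ \phi_0\le h\}$:

- $\mathcal G\phi\le0$ when no buffer is empty;
- $\mathcal G\phi\le-c_L\rho^{\alpha-1}$ when exactly one buffer is empty.

*Step 4: stationarity.* Let $\tilde\phi=\Psi\big(\min(\max(\phi_0,1),h)\big)$. This function is bounded and uniformly Lipschitz, so $\mathcal G\tilde\phi\le C$ everywhere.

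On $\{\phi_0>h\}$ it takes its maximum value, so $\mathcal G\tilde\phi\le0$ there. On $\{\rho\ge\rho_0,\ \phi_0\le h\}$ we have $\mathcal G\tilde\phi\le\mathcal G\phi$, after enlarging $\rho_0$, because downward jumps are bounded. From $E\mathcal G\tilde\phi=0$ we get
$$c_L\,s^{1-\alpha}\,P\big(Q_i=0,\ \rho_0\le z_j\le L/s,\ \mathcal C^c\big)\le C\,P(\mathcal C)+C\,P(\rho<\rho_0).$$
By (5), $P(\rho<\rho_0)\le C_LP(\mathcal C)$. This proves the bound for the pair $(i,j)$. Taking the smallest $\alpha$ over all pairs completes the proof. ∎
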